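\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Mather's graph theorem for degenerate viscous HJ equations]
{Shocks, Lie brackets and Mather's graph theorem\\ for degenerate viscous Hamilton--Jacobi equations}
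\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the diffusions $\sum_iX_i^2$ for which Mather's Lipschitz graph theorem is valid. For a Tonelli Hamiltonian on a torus of dimension at least two, it holds for all potentials if and only if either all the $X_i$ vanish identically, or the $X_i$ and the brackets $[X_i,X_j]$ span the tangent space at every point. This answers a question of Mitake and Tran. The proof rests on an exact description of shocks: the possible jumps of the gradient of a solution at a point are the covectors that annihilate the $X_i$ and the $[X_i,X_j]$ there. Solutions are smooth under H\"ormander's condition of step two, and they can have isolated shocks in every higher step.
\end{abstract}

\section{Introduction and main results}

This paper is about the regularity of solutions, and of the minimizing measures, of the ergodic problem
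\[
{\rm (E)}\qquad H(x,Du)+V(x)=\cL u+c\quad\text{in }\T^n,\qquad \cL:=\sum_{i=1}^mX_i^2 .
\]
Here $n\ge2$, $V\in C^\infty(\T^n)$ is a potential, and the unknowns are a viscosity solution $u\in C(\T^n)$ and a constant $c$. Our standing assumptions are:
\begin{itemize}
\item[(H1)] $H\in C^\infty(\T^n\times\R^n)$, $D^2_{pp}H>0$, $H(x,p)/|p|\to\infty$ uniformly in $x$ as $|p|\to\infty$, and $|D_xH|\le C(1+|H|)$.
\item[(H2)] $X_i=\sig_i(x)\cdot D$ with $\sig_i\in C^\infty(\T^n;\R^n)$.
\end{itemize}
No rank condition is imposed on the matrix $A:=\sum_i\sig_i\otimes\sig_i$. We have $\cL=\tr(AD^2)+\beta\cdot D$ with $\beta$ smooth. As (H1) is stable under adding $\beta\cdot p$ to $H$, everything below applies equally to the diffusion $\tr(AD^2u)$.

Problem (E) is solvable for exactly one $c$, and all solutions are Lipschitz; see \cite{CGMT} and \cite[Theorem 2.1]{CZ}. Let $L$ be the Legendre transform of $H$. A probability measure $\mu$ on $\T^n\times\R^n$ with finite first moment is \emph{holonomic} if
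\begin{equation}\label{hol}
\int\big(v\cdot D\varphi-\cL\varphi\big)\,d\mu(x,v)=0\qquad\text{for all }\varphi\in C^2(\T^n).
\end{equation}
A \emph{Mather measure} is a minimizer of $\int(L-V)\,d\mu$ among holonomic measures. These measures identify the vanishing discount limit, as shown by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} for $A\equiv0$, by Mitake and Tran \cite{MT} for $A=a(x)I$, and by Ishii, Mitake and Tran \cite{IMT} in general. They also govern uniqueness for (E) and large time profiles \cite{MT2,GMT}.

We say that $\mu$ has the \emph{graph property} if $(x,v)\mapsto x$ is injective on $\supp\mu$, and the \emph{Lipschitz graph property} if moreover the inverse map is Lipschitz. For $A\equiv0$, every Mather measure has the Lipschitz graph property. This is Mather's theorem \cite{M}, on which much of weak KAM theory is built; see \cite{Man,FS} for the formulation with holonomic measures. For $A>0$ the property follows from elliptic regularity; see Gomes \cite{G} and Iturriaga and S\'anchez-Morgado \cite{ISM}. Mitake and Tran \cite[Remark 3]{MT} asked what happens for degenerate viscous equations. The two known proofs have nothing in common, since one runs the dynamics backward and the other uses smoothing. To our knowledge the question has remained open.

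Behind it lies a basic problem: which shocks survive a degenerate viscosity? Federico, Ferrari and Rosestolato \cite{FFR} proved, for general Bellman equations, that one-sided second derivative bounds force differentiability along the range of $A$. H\"ormander's theorem \cite{Ho} suggests that all Lie brackets should contribute as well. However, its nonlinear versions assume that the solution is already fairly regular \cite{X1}, or that the nonlinearity involves only the derivatives $X_iu$ \cite{X2}, whereas $H$ depends on the whole gradient. For the Burgers equation with transverse viscosity, see \cite{CPP} for partial smoothing and \cite{CGM} for blow-up.

We show that exactly one level of brackets contributes. Set
\[
\cD(x):=\operatorname{span}\{X_i(x),\ [X_i,X_j](x)\,:\,1\le i,j\le m\}\subset\R^n .
\]
The reason is one of scaling. In time $t$, the optimal drift moves a point by a distance of order $t$. The noise moves it by $t^{1/2}$ along the $X_i$, by $t$ along the $[X_i,X_j]$, and by at most $t^{3/2}$ in the remaining directions. Brackets of length two are therefore critical, and longer ones are too weak to stop the drift.

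Here are the main results.

\begin{thm}\label{thm:graph}
Fix $H$ and $X_1,\dots,X_m$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $V$, every Mather measure has the Lipschitz graph property.
\item[(ii)] For every $V$, some Mather measure has the graph property.
\item[(iii)] Either $A\equiv0$, or $\cD(x)=\R^n$ for all $x\in\T^n$.
\end{itemize}
\end{thm}

We write $D^+u$ for the superdifferential. Solutions turn out to be semiconcave, so $u$ is differentiable at $x$ exactly when $D^+u(x)$ is a single point.

\begin{thm}\label{thm:shock}
Fix $H$ and $X_1,\dots,X_m$.
\begin{itemize}
\item[(i)] If $u$ solves {\rm(E)} and $p,q\in D^+u(x_0)$, then $p-q\perp\cD(x_0)$.
\item[(ii)] Every solution of {\rm(E)} is $C^\infty$ in the open set $\{x:\cD(x)=\R^n\}$.
\item[(iii)] If $\xi\perp\cD(x_0)$, then there are $V\in C^\infty(\T^n)$ and a solution $u\in C^\infty(\T^n\setminus\{x_0\})$ of {\rm(E)} such that $\xi=p-q$ for some $p,q\in D^+u(x_0)$.
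\end{itemize}
\end{thm}

Thus all solutions are smooth, for all potentials, if and only if H\"ormander's condition holds with step at most two. On $\T^2$, for example, the operators
\[
\partial_1^2+\big(\sin(2\pi x_1)\,\partial_2\big)^2\qquad\text{and}\qquad\partial_1^2+\big(\sin^2(\pi x_1)\,\partial_2\big)^2
\]
are both hypoelliptic. With the first, solutions are smooth and the graph theorem holds. With the second, both statements fail for every $H$ and a suitable $V$.

For the equation of \cite{MT}, the answer takes the following form.

\begin{thm}\label{thm:scalar}
Let $0\le a\in C^\infty(\T^n)$, and replace $\cL$ by $a(x)\Delta$ in {\rm(E)} and \eqref{hol}. Then {\rm(i)} and {\rm(ii)} of Theorem {\rm\ref{thm:graph}} are both equivalent to the condition that $a\equiv0$ or $a>0$. Moreover, for $n=2$ and $H=|p|^2/2$, there are such an $a$ and a nonempty $C^2$-open set of smooth potentials for which no Mather measure has the graph property.
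\end{thm}

The positive results use semiconcavity, which goes back to Ishii and Lions \cite{IL}. It gives a commutation lemma for matrix diffusions, and it bounds the divergence of the optimal drift from one side. That bound makes De Giorgi's method applicable at the critical scaling, in the spirit of \cite{CV,NU}. For the negative results we construct a viscous shock layer whose thickness shrinks to zero at a single point. The expansion resembles that of Goodman and Xin \cite{GX}, with the distance to this point replacing the viscosity as the small parameter.

Our theorems concern the closed support of $\mu$, as Mather's does. We do not study what can be recovered by discarding a $\mu$-null set. Nor do we decide whether the graph property can fail on an open set of potentials when $A$ vanishes nowhere.

\medskip
Section \ref{sec:key} collects the key estimates and states the existence of two singular solutions. Parts (i) and (ii) of Theorem \ref{thm:shock} are proved in Section \ref{sec:reg}. The singular solutions are constructed in Section \ref{sec:sing}, and Section \ref{sec:main} contains the proofs of Theorems \ref{thm:graph} and \ref{thm:scalar}.

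\section{Key observations and estimates}\label{sec:key}

We write $|Xf|^2:=\sum_i|X_if|^2$ and $f^\del:=f*\gamma_\del$, where $\gamma_\del$ is a standard mollifier supported in the ball of radius $\del$. In Sections \ref{sub:est} and \ref{sec:reg} we absorb $V-c$ into $H$, so that (E) reads $H(x,Du)=\cL u$.

\subsection{Regularization and a commutation lemma}\label{sub:est}

\begin{lem}\label{lem:sc}
Let $u$ solve {\rm(E)}, and let $R:=\|Du\|_{L^\infty}+1$.
\begin{itemize}
\item[(i)] In the sense of distributions, $\cL u=H(x,Du)$ and $D^2u\le C_0I$. The constant $C_0$ depends only on $R$, the $C^3$ norms of the $\sig_i$, and bounds for $\|H\|_{C^2}$ and $(D^2_{pp}H)^{-1}$ on $\{|p|\le R+1\}$.
\item[(ii)] If $v=\pm u_{x_k}$, then $X_iv\in L^2$. For all $\ell\in\R$ and all smooth $0\le\zeta\le1$,
\[
\int\zeta^2|X(v-\ell)_+|^2\le C\int\big(|X\zeta|^2+|D\zeta|+\zeta^2\big)(v-\ell)_+^2+C\int_{\{v>\ell\}}\zeta^2 .
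\]
\end{itemize}
\end{lem}

\begin{proof}
Cut $H$ off so that it is unchanged for $|p|\le R$ and vanishes for $|p|\ge R+1$. For $0<\eta<1$, let $\phi$ be the smooth solution of
\[
\phi_t+H(x,D\phi)=\cL\phi+\eta^2\Delta\phi,\qquad\phi(\cdot,0)=u*\gamma_\eta .
\]
By stability and uniqueness for the Cauchy problem \cite{CIL}, $\phi\to u$ locally uniformly as $\eta\to0$. During the computations we append the fields $\eta\partial_k$ to the list of the $X_i$. Put
\[
b:=D_pH(x,D\phi),\qquad P:=\partial_t+b\cdot D-\sum_iX_i^2,\qquad\Gamma^2:=\sum_i|X_iD\phi|^2 .
\]
With $Y_{ik}:=[\partial_k,X_i]$, differentiation of the equation gives
\begin{equation}\label{diff1}
P\phi_{x_k}=\sum_iX_if_{ik}+f_{0k},\quad f_{ik}=2Y_{ik}\phi,\quad f_{0k}=\sum_i[Y_{ik},X_i]\phi-H_{x_k}.
\end{equation}
Hence $P|D\phi|^2\le-\Gamma^2+C(1+|D\phi|^2)$. So $|D\phi|\le R$ on an interval $[0,T]$ with $T\le1$ independent of $\eta$, and the cutoff is inactive there.

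For $e\in\R^n$, let $W(x,e,t):=D^2\phi\,e\cdot e$ and $\tilde X_i:=X_i+(D\sig_i\,e)\cdot D_e$. Write $\partial_e=e\cdot D$. We have $\partial_e^2X_if=\tilde X_i\partial_e^2f+Df\cdot\partial_e^2\sig_i$ for any $f(x)$. Using this twice,
\[
\partial_e^2X_i^2\phi=\tilde X_i^2W+O\big((1+\Gamma)|e|^2\big).
\]
Let $\tilde P:=\partial_t+b\cdot D_x-\sum_i\tilde X_i^2$. By the strict convexity of $H$, for some $\theta>0$,
\begin{align*}
\tilde PW&\le-\theta|D^2\phi\,e|^2+C(1+\Gamma)|e|^2,\\
\tilde P\big(|D\phi|^2|e|^2\big)&\le\big(-\Gamma^2+C(1+\Gamma)\big)|e|^2 .
\end{align*}
Thus $\Phi:=W+|D\phi|^2|e|^2$ satisfies $\tilde P\Phi\le-\theta|D^2\phi\,e|^2+C|e|^2$. Let $M$ be the maximum of $t\Phi$ over $|e|=1$ and $t\le T$, and suppose $M>0$. By homogeneity, $t\Phi-M|e|^2$ has a maximum over all $(x,e,t)$ at the same point. There,
\[
0\le M/t-t\theta|D^2\phi\,e|^2+Ct+CM,\qquad t|D^2\phi\,e|\ge M-R^2 .
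\]
This gives $\theta(M-R^2)_+^2\le C(1+M)$, so $M\le C$ and $D^2\phi\le(C/t)I$. Consequently $D\phi(\cdot,t)\to Du$ a.e.\ for each $t\in(0,T]$, and (i) follows.

For $t\in[T/2,T]$ we now have $\Div b=\tr(D^2_{pp}H\,D^2\phi)+\tr D^2_{xp}H\le C$. Therefore $w:=(\pm\phi_{x_k}-\ell)_+$ satisfies
\[
2\int\zeta^2w\,b\cdot Dw=-\int w^2\Div(\zeta^2b)\ge-C\int(\zeta^2+|D\zeta|)w^2 .
\]
Multiply \eqref{diff1} by $\pm\zeta^2w$ and integrate by parts. Since the $f_{ik}$ and $f_{0k}$ are bounded,
\[
\frac d{dt}\int\zeta^2w^2+\int\zeta^2|Xw|^2\le C\int\big(|X\zeta|^2+|D\zeta|+\zeta^2\big)w^2+C\int_{\{w>0\}}\zeta^2 .
\]
Integrate over $[T/2,T]$ and let $\eta\to0$. The two boundary terms cancel in the limit, and we obtain (ii) with $\{v\ge\ell\}$ in the last integral. Applying this at levels $\ell'\downarrow\ell$ completes the proof.
\end{proof}

We shall use the following standard fact. If $u_j\to u$ uniformly, $D^2u_j\le C_0I$, $x_j\to x$ and $p_j\in D^+u_j(x_j)$, then all limit points of $p_j$ lie in $D^+u(x)$.

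The next lemma is a matrix version of the commutation lemma of \cite{MT}. It also allows a translation, as in Krylov's shaking of the coefficients \cite{Kr}.

\begin{lem}\label{lem:com}
Let $u$ solve {\rm(E)}. If $0<t^2\le\del\le t\le1$ and $|h|\le t$, then $\tilde u:=u^\del(\cdot+h)$ satisfies
\[
H(x,D\tilde u)\le\cL\tilde u+Ct\del^{-1/2}\qquad\text{in }\T^n .
\]
\end{lem}

\begin{proof}
The matrix-valued measure $N:=C_0I-D^2u$ is nonnegative. By Lemma \ref{lem:sc}(i), $\tr(AN)=C_0\tr A+\beta\cdot Du-H(\cdot,Du)$ is a bounded function. Also $(\tr N)^\del=nC_0-\Delta u^\del\le C/\del$. Put $\lambda:=t\del^{-1/2}\le1$. As the $\sig_i$ are Lipschitz,
\[
A(x)\le(1+\lambda)A(y)+C\lambda^{-1}t^2I\qquad\text{for }|x-y|\le2t .
\]
Integrating against $\gamma_\del(x+h-y)N(dy)$, we find
\[
\tr\big(A(x)N^\del(x+h)\big)\le\big(\tr(AN)\big)^\del(x+h)+C\lambda+Ct^2/(\lambda\del).
\]
Since $t^2/(\lambda\del)=\lambda$ and $t\le\lambda$, this yields
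\[
\cL\tilde u(x)\ge\int\gamma_\del(x+h-y)H(x,Du(y))\,dy-C\lambda .
\]
Jensen's inequality finishes the proof.
\end{proof}

\subsection{The support of a Mather measure}

We use a theorem of Bony \cite{Bo1}. Let $S$ be closed, and let $X$ be a Lipschitz vector field that is tangent, at the point of contact, to every ball touching $S$ from outside. Then $S$ is invariant under the flow of $X$ in both time directions.

\begin{prop}\label{prop:mather}
Mather measures exist. Let $\mu$ be one, let $S$ be the projection of $\supp\mu$ to $\T^n$, and let $u$ solve {\rm(E)}. Then:
\begin{itemize}
\item[(i)] $\int(L-V)\,d\mu=-c$;
\item[(ii)] $\supp\mu\subset\{(x,D_pH(x,p)):p\in D^+u(x)\}$, so $\supp\mu$ is compact;
\item[(iii)] $S$ is invariant under the flows of $\pm X_1,\dots,\pm X_m$.
\end{itemize}
\end{prop}

\begin{proof}
We first recall the adjoint construction of \cite{MT,CZ}. With $\cL+\eta^2\Delta$ in place of $\cL$, problem (E) has smooth equi-Lipschitz solutions $u_\eta$, with constants $c_\eta\to c$. Let $b_\eta=D_pH(x,Du_\eta)$. Push the invariant probability density of $\cL+\eta^2\Delta-b_\eta\cdot D$ forward by $x\mapsto(x,b_\eta(x))$. The resulting measure has action $-c_\eta$, and any weak limit is holonomic with action $-c$.

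For any holonomic $\mu$, Lemma \ref{lem:com} with $t=\del$ and $h=0$ gives
\[
0\le\int\big(L(x,v)+H(x,Du^\del)-v\cdot Du^\del\big)\,d\mu\le\int(L-V)\,d\mu+c+C\del^{1/2}.
\]
This proves existence and (i). For a Mather measure, the nonnegative integrand tends to $0$ in $L^1(\mu)$. Hence $Du^\del(x)\to D_vL(x,v)$ $\mu$-a.e.\ along a subsequence. The set in (ii) is closed, so (ii) follows.

If a ball touches $S$ from outside at $z$, there is a smooth $\psi$ with $\psi(z)=0$, $\psi<0$ on $S\setminus\{z\}$, and $D\psi(z)$ a unit normal to the ball. For $\varphi=(\psi+\del)_+^3$,
\[
\cL\varphi-v\cdot D\varphi=6(\psi+\del)_+|X\psi|^2+3(\psi+\del)_+^2(\cL\psi-v\cdot D\psi).
\]
If $X\psi(z)\ne0$ and $\del$ is small, this is nonnegative on $\supp\mu$ and positive over $z$, which contradicts \eqref{hol}. Bony's theorem gives (iii).
\end{proof}

\subsection{Two singular solutions}

By a \emph{singular germ} we mean a Lipschitz function $u$ on a ball $B$ centered at $0$ with the following properties: $u\in C^\infty(B\setminus\{0\})$, the function $V:=\cL u-H(x,Du)$ extends to an element of $C^\infty(B)$, and $u$ is a viscosity solution of (E) in $B$ with this $V$ and $c=0$.

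\begin{prop}[A pinched shock]\label{prop:pinch}
Let $\sig_1(0)\neq0$ and $0\ne\xi\perp\cD(0)$. There are a singular germ $u$ and $p_0\in\R^n$ such that $D^+u(0)$ is the segment $[p_0,p_0+\xi]$ and
\[
\lim_{t\downarrow0}Du(e^{tX_1}0)=p_0,\qquad\lim_{t\uparrow0}Du(e^{tX_1}0)=p_0+\xi .
\]
\end{prop}

\begin{prop}[A cone]\label{prop:cone}
Let $A(0)=0$ and $E>\min H(0,\cdot)$. Put $K:=\{p:H(0,p)\le E\}$ and $h(x):=\min_{p\in K}p\cdot x$. There is a singular germ $u$ with $V(0)=-E$ and $|D^k(u-h)|\le C|x|^{2-k}$ for $k=0,1,2$. In particular, $D^+u(0)=K$.
\end{prop}

The proofs are in Section \ref{sec:sing}.

\begin{rem}\label{rem:ext}
Let $u\in C^\infty(\T^n\setminus\{0\})$ agree near $0$ with a singular germ. Then $V:=\cL u-H(x,Du)$ is smooth on $\T^n$, and $u$ solves (E) with $c=0$. Theorem \ref{thm:shock}(iii) therefore follows from Proposition \ref{prop:pinch} if $A(x_0)\ne0$, and from Proposition \ref{prop:cone} with $E$ large if $A(x_0)=0$.
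\end{rem}

\section{Proof of the regularity statements}\label{sec:reg}

\subsection{The direction of a jump}

\begin{proof}[Proof of Theorem \ref{thm:shock}(i)]
Take $x_0=0$ and $u(0)=0$. Choose orthogonal coordinates $x=(x',x'')$ in which the $\sig_i(0)$ span $\{x''=0\}$.

\emph{Step 1: the fields $X_i$.} Semiconcavity gives $X_i^2u^\del\le C$ for each $i$, and Lemma \ref{lem:com} gives $\sum_iX_i^2u^\del\ge-C$. So $|X_i^2u^\del|\le C$, and $s\mapsto u(e^{sX_i}0)$ is $C^{1,1}$. Its derivative at $0$ equals $p\cdot\sig_i(0)$ for every $p\in D^+u(0)$. Hence all these $p$ have the same component $p'$.

As $u$ is Lipschitz, we also get $u(s\sig_i(0))\ge sp\cdot\sig_i(0)-Cs^2$. The convex hull of the points $\pm s\sig_i(0)$ contains a ball of $\{x''=0\}$ of radius comparable to $|s|$. Semiconcavity then yields
\[
|u(x',0)-p'\cdot x'|\le C|x'|^2 .
\]

\emph{Step 2: blow-up.} Let $T_rx:=(rx',r^2x'')$. By Step 1, the functions $r^{-2}(u(T_rx)-rp'\cdot x')$ are locally bounded as $r\to0$, and they are uniformly semiconcave. Along a sequence they converge locally uniformly to a function $U$, and $U(0,x'')=\min_{p\in D^+u(0)}p''\cdot x''$.

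Fix $i,j$ and let $z:=(0,[X_i,X_j](0)'')$. Let $M$ and $M'$ be the maximum and the minimum of $p\cdot z$ on $D^+u(0)$. We have to show that $M=M'$. Put
\[
w(x):=M+U(x)-U(x+z).
\]
The upper semicontinuity of $D^+u$ gives $w\ge0$. Moreover $w(-z)=0$ and $w(0)=M-M'$.

\emph{Step 3: propagation.} Apply Lemma \ref{lem:com} with $h=r^2z$, $t=(1+|z|)r^2$ and $\del=r^3$. Since $\tilde u$ is smooth and $u$ is a Lipschitz supersolution, $f:=u-\tilde u$ satisfies $\cL f\le C|Df|+Cr^{1/2}$ in the viscosity sense. The functions $M+r^{-2}f(T_rx)$ converge locally uniformly to $w$. In the rescaled variables, the fields $rX_k$ converge smoothly to
\[
\hat X_k:=\sig_k'(0)\cdot D_{x'}+\big(D_{x'}\sig_k''(0)\,x'\big)\cdot D_{x''}.
\]
By stability, $\sum_k\hat X_k^2w\le C|Dw|$ in $\R^n$ in the viscosity sense.

By the strong maximum principle \cite{Bo1,BD}, the zero set of such a nonnegative supersolution is invariant under the flows of $\pm\hat X_k$. Now $[\hat X_i,\hat X_j]=z\cdot D$ commutes with $\hat X_i$ and $\hat X_j$. So the commutator of the time-one maps of these two fields is the translation by $\pm z$. Thus $w(-z)=0$ implies $w(0)=0$.
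\end{proof}

\subsection{H\"older continuity of the gradient}

Let $\Omega:=\{x:\cD(x)=\R^n\}$. Let $d$ be the control distance of the $X_i$, and write $B_r$ for $d$-balls in this subsection. The following facts hold uniformly for small balls near a given point of $\Omega$. By \cite{NSW},
\[
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/2},\qquad|B_{2r}|\le C|B_r| .
\]
By the Sobolev--Poincar\'e inequality \cite{J,FLW}, there is $\kappa>1$ such that
\begin{equation}\label{SP}
\Big(\frac1{|B_r|}\int_{B_r}|f|^\kappa\Big)^{1/\kappa}\le\frac{Cr}{|B_r|}\int_{B_r}|Xf|
\end{equation}
whenever $f$ vanishes on at least half of $B_r$.

\begin{lem}\label{lem:holder}
If $u$ solves {\rm(E)}, then $Du$ is H\"older continuous near each point of $\Omega$.
\end{lem}

\begin{proof}
Let $\rho<\rho'$ and $\del:=(\rho'-\rho)/3$. Take a $\del^{-1}$-Lipschitz function for $d$, with values in $[0,1]$, equal to $1$ on $B_{\rho+\del}$ and to $0$ outside $B_{\rho+2\del}$. Its $X_i$-derivatives are bounded by $C/\del$; see \cite{GN}. Mollify it at a Euclidean scale that is a small multiple of $\del^2$. By the bound $d\le C|x-y|^{1/2}$ and Friedrichs' commutator estimate, the result $\zeta$ equals $1$ on $B_\rho$, vanishes outside $B_{\rho'}$, and satisfies $|X\zeta|^2+|D\zeta|\le C\del^{-2}$. This is the point where step two is essential. Lemma \ref{lem:sc}(ii) now gives, for $v=\pm u_{x_k}$,
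\begin{equation}\label{DG}
\int_{B_\rho}|X(v-\ell)_+|^2\le\frac C{(\rho'-\rho)^2}\int_{B_{\rho'}}(v-\ell)_+^2+C|B_{\rho'}\cap\{v>\ell\}| .
\end{equation}

The rest is De Giorgi's argument. Let $M$ and $\omega$ be the essential supremum and oscillation of $v$ in $B_{4r}$. Choose the sign of $v$ so that $v\le M-\omega/2$ on half of $B_{2r}$. Let $N$ be a large integer, and assume that $\lambda:=2^{-N-1}\omega\ge r$.

Put $\ell_j:=M-2^{-j}\omega$ and $a_j:=|B_{2r}\cap\{v>\ell_j\}|/|B_{2r}|$. Apply \eqref{SP} to $\min\{(v-\ell_j)_+,2^{-j-1}\omega\}$, and use the Cauchy--Schwarz inequality and \eqref{DG}. We obtain $a_{j+1}^2\le C(a_j-a_{j+1})$ for $1\le j<N$. Hence $a_N^2\le C/(N-1)$.

Next put $k_j:=\ell_{N+1}-2^{-j}\lambda$, $r_j:=(1+2^{-j})r$ and $b_j:=|B_{r_j}\cap\{v>k_j\}|/|B_{2r}|$, so that $b_0=a_N$. For $N$ large, \eqref{SP} applies to $(v-k_j)_+\le2\lambda$ in $B_{r_{j+1}}$. Together with \eqref{DG} it gives $b_{j+1}^{1/\kappa}\le C4^jb_j$. So $b_j\to0$ if $N$ is fixed large enough, and then $v\le\ell_{N+1}$ in $B_r$.

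Whether or not $\lambda\ge r$, we conclude that
\[
\osc_{B_r}v\le(1-2^{-N-1})\osc_{B_{4r}}v+2^{N+1}r .
\]
Iteration gives H\"older continuity with respect to $d$, and hence in the Euclidean sense.
\end{proof}

\subsection{Higher regularity}

We use Bony's paraproduct $T_b$ on $\T^n$, as Xu did in \cite{X1}. Let $\|\cdot\|_s$ be the $H^s$ norm and let $0<\alpha<1$. We need three facts; see \cite{Bo2,Me} and \cite[Chapter 2]{BCD} for the first two, and \cite{RS} for the third.
\begin{itemize}
\item[(a)] If $s>0$, $Df\in H^s\cap C^\alpha$ and $b=D_pH(x,Df)$, then $H(x,Df)-T_b\cdot Df\in H^{s+\alpha}$.
\item[(b)] If $b\in C^\alpha$ is real, then $T_b$ has order $0$ and $T_b^*-T_b$ has order $-\alpha$ on the scale $H^s$. If $\Lambda$ ranges over a bounded set of pseudodifferential operators of order $t$, then $[\Lambda,T_b]$ is uniformly of order $t-\alpha$.
\item[(c)] If $\cD\equiv\R^n$, then $\|f\|_{1/2}\le C(\sum_i\|X_if\|_0+\|f\|_0)$.
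\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:shock}(ii)]
Let $O\Subset\Omega$ be a ball in which $u\in C^{1,\alpha}$. We may append fields that vanish on $O$, and so assume (c). Since $u\in H^{1+\alpha/2}_{\rm loc}(O)$, it suffices to show that for $s>0$,
\[
u\in H^{s+1}_{\rm loc}(O)\quad\Longrightarrow\quad u\in H^{s+1+\alpha/2}_{\rm loc}(O).
\]
Take $\chi,\tilde\chi\in C_c^\infty(O)$ with $\tilde\chi=1$ near $\supp\chi$. Put $f:=\chi u$ and $b:=D_pH(x,D(\tilde\chi u))$. By (a) and (b),
\[
\cL f-T_b\cdot Df=\sum_iX_ih_i+h_0,\qquad h_i=2(X_i\chi)u\in H^{s+1},\quad h_0\in H^{s+\alpha}.
\]
Let $t:=s+(1+\alpha)/2$ and $\Lambda:=(1-\Delta)^{t/2}e^{\del\Delta}$ with $0<\del<1$. Apply $\Lambda$ to the equation and pair with $\Lambda f$. The operators $[\Lambda,X_i]$ and $[[\Lambda,X_i],X_i]$ have order $t$, so
\[
\langle\Lambda X_i^2f,\Lambda f\rangle\le-\tfrac12\|X_i\Lambda f\|_0^2+C\|f\|_t^2 .
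\]
By (b), $|\langle\Lambda T_b\cdot Df,\Lambda f\rangle|\le C\|f\|_{t+(1-\alpha)/2}^2=C\|f\|_{s+1}^2$. Hence
\[
\sum_i\|X_i\Lambda f\|_0^2\le C\Big(\|f\|_{s+1}^2+\sum_{i\ge1}\|h_i\|_t^2+\|h_0\|_{t-1/2}\|\Lambda f\|_{1/2}\Big).
\]
Here $t\le s+1$ and $t-1/2\le s+\alpha$. By (c), $\|\Lambda f\|_{1/2}$ is bounded independently of $\del$. Thus $f\in H^{t+1/2}=H^{s+1+\alpha/2}$.
\end{proof}

\section{Construction of the singular solutions}\label{sec:sing}

\begin{proof}[Proof of Proposition \ref{prop:pinch}]
We work in a small closed ball $B$ around $0$.

\emph{Step 1: the shock surface.} We construct a smooth $g$ such that
\begin{equation}\label{g}
g(0)=0,\quad Dg(0)=\xi,\quad X_iX_jg(0)=0\ \text{ for all }i,j,\quad X_1g=|x|^2 .
\end{equation}
The matrix $X_iX_j(\xi\cdot x)(0)=\xi\cdot D\sig_j(0)\sig_i(0)$ is symmetric, because $\xi\perp[X_i,X_j](0)$. It depends linearly on $\sig_i(0)$, so it defines a symmetric bilinear form on the span of these vectors. Subtracting a suitable quadratic form from $\xi\cdot x$, we get $g_1$ with the first three properties.

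The function $f:=|x|^2-X_1g_1$ satisfies $f(0)=0$ and $X_if(0)=0$ for all $i$. In coordinates $y$ with $X_1=\partial_{y_1}$, let $g_2:=\int_0^{y_1}f\,dy_1$. Then $g_2=y_1\,Df(0)\cdot y+O(|y|^3)$, so $Dg_2(0)=0$ and $X_iX_jg_2(0)=0$. Take $g:=g_1+g_2$.

\emph{Step 2: the outer solutions.} By (H1), there is $p_0\in\R\xi$ with $H(0,p_0+\xi)=H(0,p_0)$. Moreover $(D_pH(0,p_0+\xi)-D_pH(0,p_0))\cdot\xi>0$ and $\cL g(0)=0$. The method of characteristics gives a smooth $w$ near $0$ with $Dw(0)=p_0$ and
\[
H(x,Dw+Dg)-H(x,Dw)=\cL g .
\]
Put $G(x,p):=H(x,Dw+p)-H(x,Dw)$. We look for $u=w+\phi$, where $\phi$ is close to $\min\{0,g\}$ and $\cL\phi-G(x,D\phi)$ vanishes to infinite order at $0$.

\emph{Step 3: the ansatz.} Set $\tau:=|Xg|^2$ and $\rho:=\tau^{1/4}$. By \eqref{g} and $X_ig(0)=0$,
\begin{equation}\label{rho}
|x|\le\rho\le C|x|^{1/2}.
\end{equation}
We shrink $B$ so that $\rho\le1$ and $Dg\neq0$. Let
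\[
\phi(x)=\tau(x)\,U(x,s),\qquad s=g(x)/\tau(x).
\]
Below, $X_i$ and $D_x$ act on $U$ at fixed $s$. The chain rule gives
\[
D\phi=U_sDg+\cF U,\qquad\cL\phi=U_{ss}+(\cL g)U_s+\cE U,
\]
where $\cF U:=(U-sU_s)D\tau+\tau D_xU$ and
\begin{align*}
\cE U:=\sum_i\Big\{&\frac{s^2(X_i\tau)^2-2s(X_ig)(X_i\tau)}{\tau}\,U_{ss}+(X_i^2\tau)(U-sU_s)\\
&+2(X_ig-sX_i\tau)X_iU_s+2(X_i\tau)X_iU+\tau X_i^2U\Big\}.
\end{align*}
So $\cL\phi-G(x,D\phi)$ is the value at $s=g/\tau$ of
\[
\cN(U):=U_{ss}+(\cL g)U_s+\cE U-G(x,U_sDg+\cF U).
\]

Give each $X_i$ weight $1$ and each $\partial_k$ weight $2$. For a product $Z$ of these operators, let $|Z|$ be its total weight. Let $\cO^k$ be the class of smooth $f$ on $B\setminus\{0\}$ with $|Zf|\le C_Z\rho^{k-|Z|}$ for all $Z$. Let $\cS^k$ be the class of smooth $W$ on $(B\setminus\{0\})\times\R$ with
\[
|s^a\partial_s^bZW|\le C_{a,b,Z}\,\rho^{k-|Z|}\qquad\text{for all }a,b,Z .
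\]
Orders add under multiplication, and $C^\infty(B)\subset\cO^0$.

The key observation is that $X_ig\in\cO^2$. Indeed, $|X_ig|\le\rho^2$ by definition, $|X_jX_ig|\le C|x|\le C\rho$ by \eqref{g} and \eqref{rho}, and all other derivatives are bounded. It follows that
\[
\tau\in\cO^4,\qquad\tau^{-1}\in\cO^{-4},\qquad X_i\tau\in\cO^3,\qquad X_i^2\tau,\ D\tau\in\cO^2 .
\]
Inspecting the formulas term by term, we see that
\begin{equation}\label{gain}
\cE\cS^k\subset\cS^{k+1},\qquad\cF\cS^k\subset\cS^{k+2}.
\end{equation}

\emph{Step 4: the profile.} The function $F(x,q):=G(x,qDg)-q\cL g$ is strictly convex in $q\in\R$. By Step 2 it vanishes at $q=0$ and $q=1$. So $F_q(x,0)<0<F_q(x,1)$, and the equation $q_s=F(x,q)$ has a solution $q(x,s)$, smooth on $B\times\R$, which decreases from $1$ at $s=-\infty$ to $0$ at $s=+\infty$. The convergence is exponential, together with all derivatives. After translating $s$ by a smooth function of $x$, we may assume that $\int(q-\mathbf 1_{\{s<0\}})\,ds=0$.

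Let $U_0:=-\int_s^\infty q$. Then $U_0-\min\{0,s\}$ decays exponentially as $|s|\to\infty$. The functions $U_0-s\partial_sU_0$ and $\partial_s^2U_0$, and all $x$-derivatives of $U_0$ of positive order, belong to $\cS^0$. Hence $\cE U_0\in\cS^1$ and $\cF U_0\in\cS^2$. By the equation for $q$, $\cN(U_0)\in\cS^1$.

Consider $\cA W:=W_{ss}-F_q(x,q)W_s$. We claim that $\cA$ maps $\cS^k$ onto $\cS^k$. Given $f\in\cS^k$, put
\[
w_1(x,s):=\int_0^s\exp\Big(\int_t^sF_q(x,q(x,t'))\,dt'\Big)f(x,t)\,dt .
\]
For $t$ between $0$ and $s$, the kernel and its $x$-derivatives are bounded by $Ce^{-\theta|s-t|}$ with some $\theta>0$. So $w_1\in\cS^k$, and $\partial_sw_1-F_qw_1=f$. The function $q_s$ solves the homogeneous equation and has integral $-1$. Thus $w_2:=w_1+q_s\int_\R w_1\,ds$ solves the same equation and has integral $0$. Then $W:=\int_{-\infty}^sw_2$ lies in $\cS^k$ and $\cA W=f$, as claimed.

\emph{Step 5: removal of the error.} Let $U\in U_0+\cS^1$ and $W\in\cS^k$ with $k\ge1$. Then
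\begin{equation}\label{lin}
\cN(U+W)-\cN(U)-\cA W\in\cS^{k+1}.
\end{equation}
To see this, write $U_sDg+\cF U=qDg+e$ and $e':=W_sDg+\cF W$, so that $e\in\cS^1$ and $e'\in\cS^k$. By Taylor's formula,
\[
G(x,qDg+e+e')-G(x,qDg+e)-D_pG(x,qDg)\cdot e'
\]
is a sum of products of components of $e'$ with components of $e$ or $e'$, whose coefficients are smooth functions of $(x,q,e,e')$. Such coefficients preserve each $\cS^j$. So this expression lies in $\cS^{k+1}$, and \eqref{lin} follows from \eqref{gain}.

By Step 4 and \eqref{lin}, we can choose $U_k\in\cS^k$ inductively so that $\cN(U_0+\dots+U_k)\in\cS^{k+1}$. We sum the series by Borel's method. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The functions $\chi(\tau/\ep)$ are bounded in $\cO^0$ uniformly in $\ep$, and are supported where $\rho\le C\ep^{1/4}$. Hence $\chi(\tau/\ep)U_k\to0$ in $\cS^{k-1}$ as $\ep\to0$. If $\ep_k\to0$ fast enough, then
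\[
U:=U_0+\sum_{k\ge1}\chi(\tau/\ep_k)U_k
\]
satisfies $U-(U_0+\dots+U_{k-1})\in\cS^k$ for all $k\ge1$. By \eqref{lin}, $\cN(U)\in\cS^k$ for all $k$.

Each derivative of $g/\tau$ is bounded by a negative power of $\rho$. In view of \eqref{rho}, every derivative of $\cN(U)(x,g/\tau)$ is therefore $O(|x|^k)$ for all $k$. With $u:=w+\phi$, the function
\[
V:=\cL u-H(x,Du)=\cL w-H(x,Dw)+\cN(U)(x,g/\tau)
\]
thus extends smoothly to $0$.

\emph{Step 6: behavior at the origin.} By construction,
\[
\phi=\min\{0,g\}+O(\tau),\qquad D\phi=q(x,g/\tau)Dg+O(\rho).
\]
As $\tau=O(|x|^2)$, the function $u$ is Lipschitz and $D^+u(0)=[p_0,p_0+\xi]$. Along $x=e^{tX_1}0$, \eqref{g} gives $g\sim|\sig_1(0)|^2t^3/3$ and $X_ig=O(t^2)$. So $g/\tau\to\pm\infty$ as $t\to0^\pm$, which yields the stated limits of $Du$.

No smooth function touches $u$ from below at $0$. Suppose that $u-\varphi$ has a strict local maximum at $0$. Since $0\ne\sig_1(0)\perp\xi$, we have $D\varphi(0)+\ep\sig_1(0)\notin D^+u(0)$ for $\ep>0$. So $u-\varphi-\ep\sig_1(0)\cdot x$ has local maxima at points $x_\ep\ne0$ with $x_\ep\to0$. The equation holds classically at $x_\ep$, and the limit $\ep\to0$ gives the subsolution inequality at $0$.
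\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
The function $h$ is smooth away from $0$ and homogeneous of degree $1$. It satisfies
\begin{equation}\label{cone}
H(0,Dh(x))=E,\qquad D_pH(0,Dh(x))=-\kappa(x)\,x/|x|,
\end{equation}
where $\kappa>0$ is smooth and homogeneous of degree $0$. The coefficients of $\cL$ are smooth, with $A=O(|x|^2)$ and $\beta=O(|x|)$. So $\cL$ maps a homogeneous function of degree $k$ to an asymptotic series of homogeneous functions of degrees $k,k+1,\dots$.

Put $u_1:=h$. Suppose that $u_2,\dots,u_k$ have been chosen, with $u_j$ smooth away from $0$ and homogeneous of degree $j$, so that for their sum $\bar u=u_1+\dots+u_k$ the expansion of $\cL\bar u-H(x,D\bar u)+E$ starts with a term $r_k$ of degree $k$. This holds for $k=1$. By \eqref{cone} and Euler's identity, adding $u_{k+1}$ changes this term by $(k+1)\kappa\,u_{k+1}/|x|$ and creates no term of lower degree. We take $u_{k+1}:=-|x|r_k/((k+1)\kappa)$.

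Let $u:=h+\sum_{k\ge2}\chi(|x|/\ep_k)u_k$, with $\chi$ as above and $\ep_k\to0$ fast. Then $\cL u-H(x,Du)+E$ vanishes to infinite order at $0$ together with all its derivatives, and the bounds on $u-h$ hold. No smooth function touches $u$ from below at $0$. If $\varphi$ touches from above, then $D\varphi(0)\in K$, and so $H(0,D\varphi(0))-E\le0=\cL\varphi(0)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:graph} and \ref{thm:scalar}}\label{sec:main}

We have to choose the potential so that the singular point is seen by every Mather measure. We use an elementary fact: since $n\ge2$, finitely many points outside a closed coordinate ball can be moved into any given open subset of its complement by a diffeomorphism of $\T^n$ that fixes the ball pointwise. We apply it to the critical points of a Morse function. Balls are Euclidean from now on, and $S$ is the projection of the support of the Mather measure under consideration.

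\begin{prop}\label{prop:case1}
If $A(x_0)\ne0$ and $\cD(x_0)\ne\R^n$ for some $x_0$, then there is $V$ for which no Mather measure has the graph property.
\end{prop}

\begin{proof}
We may assume $\sig_1(x_0)\neq0$. Use coordinates $y=(y_1,y')$ centered at $x_0$ in which $X_1=\partial_{y_1}$. For small $r>0$, let $z:=(4r,0)$ and let $p^*$ minimize $H(z,\cdot)$. Choose $f\in C^\infty(\T^n)$ equal to $|y-z|^2/2$ on $B(z,2r)$, with all critical points other than $z$ in $B(0,r)$. Choose $\ell\in C^\infty(\T^n)$ equal to $p^*\cdot y$ on $B(z,2r)$.

Let $u\in C^\infty(\T^n\setminus\{x_0\})$ equal $Nf+\ell$ outside $B(0,r)$, and equal a germ from Proposition \ref{prop:pinch} near $x_0$. Define $V$ by Remark \ref{rem:ext}, and put $b:=D_pH(x,Du)$. If $r$ is small and then $N$ is large, we have
\begin{align}
b\cdot Df&>0\quad\text{outside }B(0,r)\cup B(z,r),\label{b1}\\
b(z+e)\cdot e&>0\quad\text{for }0<|e|\le r .\label{b2}
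\end{align}
Indeed, convexity gives $Nb\cdot Df\ge H(x,NDf+D\ell)-H(x,D\ell)$, so \eqref{b1} follows from superlinearity. For \eqref{b2}, we use $D_pH(z,p^*)=0$ to get
\[
b(z+e)\cdot e=D_pH(z+e,p^*+Ne)\cdot e\ge\big(\theta\min\{N,|e|^{-1}\}-C\big)|e|^2,
\]
with $\theta,C>0$ independent of $r$ and $N$.

Let $\mu$ be a Mather measure, and suppose that $x_0\notin S$. Modify $b$ near $x_0$ so that it becomes smooth. By Proposition \ref{prop:mather}(ii) and \eqref{hol}, the projection of $\mu$ annihilates $\cL\varphi-b\cdot D\varphi$ for all smooth $\varphi$. The semigroup of the diffusion
\[
dZ=-b(Z)\,dt+\sqrt2\sum_i\sig_i(Z)\circ dW^i
\]
preserves $C^\infty(\T^n)$, so this projection is an invariant measure. By the support theorem of Stroock and Varadhan \cite{SV}, $S$ is forward invariant under the flow of $-b$.

At a minimum point of $f|_S$ we thus have $b\cdot Df\le0$. By \eqref{b1}, $S$ meets $B(0,r)\cup B(z,r)$. By Proposition \ref{prop:mather}(iii), the part of $S$ in the cylinder $\{|y_1|<8r,\ |y'|<r\}$ is a nonempty union of segments parallel to the $y_1$-axis. Take the segment with the least $|y'|$. If $y'\ne0$, then by \eqref{b2} the flow of $-b$ starting from $(4r,y')$ decreases $|y'|$, which is impossible. So $y'=0$ and $x_0\in S$, a contradiction.

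Hence $x_0\in S$, and $S$ contains the curve $e^{tX_1}x_0$. By Propositions \ref{prop:mather}(ii) and \ref{prop:pinch}, $\supp\mu$ contains both $(x_0,D_pH(x_0,p_0))$ and $(x_0,D_pH(x_0,p_0+\xi))$. These two points are distinct.
\end{proof}

\begin{prop}\label{prop:case2}
Suppose that $\emptyset\ne\{A\ne0\}\ne\T^n$ and that $\cD=\R^n$ on $\{A\ne0\}$. Then there is $V$ for which no Mather measure has the graph property.
\end{prop}

\begin{proof}
Let $\Omega$ be a component of $\{A\ne0\}$. Choose an open ball $B'\subset\Omega$ whose boundary meets $\partial\Omega$, say at $0$. Then $A(0)=0$. We construct $u$ as in Remark \ref{rem:ext} such that
\begin{equation}\label{neg}
H(x,0)+V(x)<0\qquad\text{on }\T^n\setminus\Omega .
\end{equation}

Fix $R$ such that $H(x,p)\ge H(x,0)+1$ for $|p|\ge R$. Let $u_c$ be the germ of Proposition \ref{prop:cone}, with $E$ so large that $K\supset B(0,R+1)$. Near $0$, the radial derivative of $u_c$ is at most $-R$. Choose $f\in C^\infty(\T^n\setminus\{0\})$ equal to $-|x|$ near $0$, with finitely many critical points, all in $\Omega$. On $\T^n\setminus(\Omega\cup\{0\})$, $\cL f$ is bounded and $|Df|$ is bounded below. So for some $N\ge R$,
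\[
\cL(Nf)-H(x,NDf)+H(x,0)<0\qquad\text{on this set.}
\]
Let $\chi$ be nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. With $\chi_\ep:=\chi(|x|/\ep)$, put
\[
u:=\chi_\ep\,(u_c+C_1\ep)+(1-\chi_\ep)Nf,
\]
where $C_1$ is the Lipschitz constant of $u_c$. In $B(0,\ep)$ we have $u_c+C_1\ep\ge0\ge Nf$, so the radial derivative of $u$ is at most $-R$. Also $|Du|\le C$ and $|D^2u|\le C/|x|$ there, uniformly in $\ep$, whence $|\cL u|\le C\ep$. Thus $H(x,0)+V\le C\ep-1$ in $B(0,\ep)$, and \eqref{neg} holds for small $\ep$.

Let $\mu$ be a Mather measure. By \eqref{neg}, $L-V\ge-H(x,0)-V>0$ outside $\Omega$, while $\int(L-V)\,d\mu=0$. So $S$ meets $\Omega$. By Proposition \ref{prop:mather}(iii) and Chow's theorem, $S\supset\Omega\supset B'$. Approach $0$ along a ray whose unit direction $e$ points into $B'$. By Proposition \ref{prop:mather}(ii) and \eqref{cone}, $(0,-\kappa(e)e)\in\supp\mu$. As $n\ge2$, this gives infinitely many points over $0$.
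\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Assume (iii). If $A\equiv0$, then (i) is Mather's theorem \cite{M,Man,FS}. If $\cD\equiv\R^n$, then any solution $u$ is smooth by Theorem \ref{thm:shock}(ii). By Proposition \ref{prop:mather} and Chow's theorem, the support of every Mather measure is the graph of the smooth map $x\mapsto D_pH(x,Du(x))$ over $\T^n$. So (i) holds.

Since Mather measures exist, (i) implies (ii). If (iii) fails, then Proposition \ref{prop:case1} or Proposition \ref{prop:case2} applies, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
If $a\equiv0$ or $a>0$, apply Theorem \ref{thm:graph} with $X_i=\sqrt a\,\partial_i$. Otherwise these fields may be only Lipschitz, but the proof of Proposition \ref{prop:case2} still applies, for the following reasons.
\begin{itemize}
\item Proposition \ref{prop:cone} uses only that the coefficients of $a\Delta$ are smooth and $a=O(|x|^2)$.
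\item In the proof of Proposition \ref{prop:mather}, Lemma \ref{lem:com} is replaced by \cite[Lemmas 2.3, 2.4]{MT}, which give $H(x,Du^\del)+V\le a\Delta u^\del+c+C\del^{1/2}$. This yields part (i), the compactness of $\supp\mu$, and part (ii) wherever $u$ is smooth.
\item Part (iii) requires only Lipschitz fields, and their flows connect any two points of a component of $\{a>0\}$.
\end{itemize}

For the last assertion, let
\[
a=\ep\sin^4(\pi x_2),\qquad V_0=-\sin^2(\pi x_1)-\cos^2(\pi x_2),\qquad\Gamma=\{x_2=0\}.
\]
We claim that if $\ep>0$ and $\|V-V_0\|_{C^2}$ are small, then no Mather measure has the graph property. If not, there are $\ep_j\to0$, $V_j\to V_0$ in $C^2$, and Mather measures $\mu_j$ with that property. Let $(u_j,c_j)$ be corresponding solutions with $u_j(0)=0$. They are equi-Lipschitz, and they are equi-semiconcave by Lemma \ref{lem:sc}, since $\sqrt a$ is smooth here. Any limit $(u,c)$ solves $|Du|^2/2+V_0=c$. As $V_0$ has a single maximum point, $c=0$ and, up to a constant,
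\[
u=-\frac{\sqrt2}\pi\big(|\cos\pi x_1|+|\sin\pi x_2|\big).
\]

On $\Gamma$ we have $L-V_j\ge1-o(1)>-c_j$. So $\mu_j$ charges the connected set $\T^2\setminus\Gamma$, and $S=\T^2$ by Proposition \ref{prop:mather}(iii). A compact graph is continuous, and $u_j$ is smooth off $\Gamma$. By Proposition \ref{prop:mather}(ii), $u_j\in C^1(\T^2)$. Test the equation with $\gamma_\del(\cdot-x)$ for $x\in\Gamma$. The diffusion contributes $O(\del^3)$, so
\[
|Du_j|^2/2+V_j=c_j\qquad\text{on }\Gamma .
\]
Let $y_j$ maximize $u_j|_\Gamma$. Then $y_j\to(1/2,0)$ and $\partial_1u_j(y_j)=0$, and therefore $|\partial_2u_j(y_j)|\to2$. But every limit point of $Du_j(y_j)$ lies in $D^+u(1/2,0)=[-\sqrt2,\sqrt2]^2$. This contradiction proves the claim.
\end{proof}

\end{document}
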